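# Cauchy Problem for the Negative Times of the Davey–Stewartson Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the equation of the Davey–Stewartson hierarchy with an arbitrary negative time in closed form and solve its Cauchy problem in the defocusing DSII reduction, for data of any size. For each negative time we determine the natural domain of the equation in $L^2$ and prove global existence, uniqueness and scattering. For the first negative time we prove global well-posedness in the whole scale-invariant space $L^2$.

## 1 Introduction

In [1, 2], Pogrebkov constructed $(2+1)$-dimensional integrable equations from commutator identities. For the Davey–Stewartson (DS) hierarchy, the scattering data $B$ depend on two sets of times by $B_{t_n}=[A^n,B]$ and $B_{x_n}=[\sigma A^n,B]$, where $\sigma=\sigma_3$ and the symbol of $A$ is the spectral parameter. In [3] he extended this construction to negative $n$. Write $t=t_1$, $x=x_1$, let $u$ be a $2\times2$ matrix function, and put $U=[\sigma,u]$. The Lax operator is $L=\partial_x-\sigma\partial_t+U$, and the main result of [3] is a Lax representation of the system

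$$u_{t\tau}\sigma-u_{x\tau}-[\sigma,\psi(\Gamma+u_\tau)]+[\Gamma+u_\tau,U]=0,\tag{1.1}$$

$$\psi_x-\sigma\psi_t-U_t+[\sigma,\psi]\psi+[U,\psi]=0.\tag{1.2}$$

Here $\Gamma=I$ for $\tau=t_{-1}$ and $\Gamma=\sigma$ for $\tau=x_{-1}$. The time $x_{-2}$ was treated in [4], and systems with two negative times in [5]. These works derive equations, assuming unique solvability of a $\bar\partial$-problem. We know of no earlier result on the Cauchy problem for these equations.

The simplest example shows where the difficulty lies. Put $x=iy$ with real $y$, and $u_{12}=q$, $u_{21}=\bar q$. This is the defocusing DSII reduction. For $\tau=t_{-1}$ the linearized equation is

$$(\partial_t^2+\partial_y^2)\,q_\tau=4q_t,$$

the equation of Rossby waves, cf. [6]. Its dispersion law is singular at zero frequency, so it does not preserve the Schwartz class. Moreover, the nonlinear equation involves the Jost solutions at the single point $k=0$, while for $q\in L^2$ they are defined only for almost every $k$.

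For positive times the Cauchy problem is well understood. The defocusing DSII equation was solved in the Schwartz class by Beals and Coifman [7] and Sung [8], in $H^{1,1}$ by Perry [9], and in $L^2$ by Nachman, Regev and Tataru [10]. Nachman, Perry and Tataru [11] solved the next flow, the modified Novikov–Veselov system, in $L^2$. We use the Plancherel theorem of [10]. It gives a candidate for the solution, but it shows neither that the candidate obeys the equation nor that the solution is unique.

Here we prove both statements for all negative times. The $n$-th negative equation has a unique global solution for every datum in a dense set $D_n\subset L^2$, which we describe both by the potential and by its scattering data (Theorem 5.1). For $n=1$ the same holds for every datum in $L^2$ (Theorem 6.1). In particular, all Schwartz data give global classical solutions of (1.1), (1.2) in this reduction.

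Section 2 gives the Lax pairs and equations for all $n$. Section 3 contains estimates for the $\bar\partial$-problem, and Section 4 the dressing procedure for smooth data. The Cauchy problem is solved in Section 5 for arbitrary $n$, and in Section 6 for $n=1$ and arbitrary $L^2$ data. Section 7 contains concluding remarks.

## 2 Lax pairs and nonlinear equations

We replace the auxiliary function $\psi$ by eigenfunctions of $L$ and of its adjoint. This is the mechanism of squared eigenfunction, or ghost, symmetries [12, 13], and we claim no novelty for the mechanism itself.

Fix $n\ge1$ and a constant invertible diagonal matrix $\Gamma$. Let matrices $K_j$, $\tilde K_j$, $0\le j<n$, obey

$$LK_j=[\sigma,K_{j-1}],\qquad \tilde K_{j,x}-\tilde K_{j,t}\sigma-\tilde K_jU=[\sigma,\tilde K_{j-1}].\tag{2.1}$$

All quantities with a negative index are zero. For a solution of $L\varphi=0$ define potentials $\omega_l$ by

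$$\omega_{l,t}=\omega_{l-1}+\tilde K_l\varphi,\qquad \omega_{l,x}=\sigma\omega_{l-1}+\tilde K_l\sigma\varphi .$$

These equations are consistent, because the difference of the cross derivatives is $(\tilde K_{l,x}-\tilde K_{l,t}\sigma-\tilde K_lU-[\sigma,\tilde K_{l-1}])\varphi=0$. Consider the pair

$$L\varphi=0,\qquad \varphi_\tau=\sum_{j+l=n-1}K_j\Gamma\omega_l.\tag{2.2}$$

By (2.1),

$$L(K_j\Gamma\omega_l)=[\sigma,K_{j-1}]\Gamma\omega_l-[\sigma,K_j]\Gamma\omega_{l-1}-[\sigma,K_j\Gamma\tilde K_l]\varphi .$$

The first two terms cancel in the sum over $j+l=n-1$. Hence (2.2) is compatible when

$$U_\tau=[\sigma,Z],\qquad Z=\sum_{j+l=n-1}K_j\Gamma\tilde K_l.\tag{2.3}$$

Let $n=1$ and let $K_0$ be invertible. Put $\psi=-K_{0,t}K_0^{-1}$ and $u_\tau=Z-\Gamma$. The latter equality is (2.3) together with a definition of the diagonal part of $u$, which does not enter $L$. Then $K_{0,t}=-\psi K_0$ and $K_{0,x}=-(\sigma\psi+U)K_0$, and the consistency condition of these two equations is (1.2). Next,

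$$Z_t\sigma-Z_x-[\sigma,\psi Z]+[Z,U]=-K_0\Gamma(\tilde K_{0,x}-\tilde K_{0,t}\sigma-\tilde K_0U),$$

so (1.1) is the equation for $\tilde K_0$. Conversely, a solution of (1.1), (1.2) defines $K_0$ locally by the two consistent equations, and then $\tilde K_0=(K_0\Gamma)^{-1}(\Gamma+u_\tau)$. We have proved the following.

**Theorem 2.1.** *For every $n\ge1$, equation (2.3) with constraints (2.1) is the compatibility condition of (2.2). For $n=1$ and invertible $K_0$ it is locally equivalent to (1.1), (1.2).*

From now on we work in the defocusing reduction. Put $z=t+iy$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$, and

$$\Gamma=\begin{pmatrix}c&0\\0&\bar c\end{pmatrix},\qquad K_j=\begin{pmatrix}a_j&\bar b_j\\ b_j&\bar a_j\end{pmatrix},\qquad \tilde K_l=(-1)^l\begin{pmatrix}\tilde a_l&\tilde b_l\\ \overline{\tilde b_l}&\overline{\tilde a_l}\end{pmatrix},$$

where $|c|=1$. The constraints become

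$$\bar\partial a_j=qb_j,\qquad \partial b_j+b_{j-1}=\bar qa_j,\qquad 0\le j<n,\tag{2.4}$$

together with the same equations for $\tilde a_j,\tilde b_j$ with $\bar q$ in place of $q$. We normalize them by decay of $a_j-\delta_{j0}$, $b_j$, $\tilde a_j-\delta_{j0}$, $\tilde b_j$, in a sense specified below. Equation (2.3) becomes

$$q_\tau=X_n(q),\qquad X_n(q)=\sum_{j+l=n-1}(-1)^l\big(c\,a_j\tilde b_l+\bar c\,\overline{b_j\tilde a_l}\big).\tag{2.5}$$

Its linearization is

$$q_\tau=\big(c\,\partial^{-n}-\bar c\,(-\bar\partial)^{-n}\big)q.\tag{2.6}$$

The scaling $q\to\varepsilon q(\varepsilon z,\varepsilon^{-n}\tau)$ preserves both (2.5) and the $L^2$ norm.

## 3 Solvability of the $\bar\partial$-problem

All integrals are taken with respect to Lebesgue measure on $\mathbb C$. We write $\langle f,g\rangle=\int f\bar g$ and $e_k(z)=e^{i(kz+\bar k\bar z)}$, and $\bar\partial^{-1}$ is convolution with $1/(\pi z)$. The sign $\lesssim$ hides constants that depend only on exponents and fixed cutoff functions.

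For $2<p<\infty$ let $1/p_*=1/p+1/2$. By the Hardy–Littlewood–Sobolev and Calderón–Zygmund inequalities, $\bar\partial$ is an isomorphism of $\dot W^{1,p_*}\subset L^p$ onto $L^{p_*}$. By Liouville's theorem, every $v\in L^p$ with $\bar\partial v\in L^{p_*}$ belongs to $\dot W^{1,p_*}$.

We first show that for $V\in L^2$ and $v\in\dot W^{1,p_*}$

$$\|v\|_p\le C_p(\|V\|_2)\,\|\bar\partial v-V\bar v\|_{p_*}.\tag{3.1}$$

This is an $L^p$ version of [10, Theorem 1.1]. The argument uses the similarity principle [14] at the critical exponent, in the spirit of [15].

By density we may take $V,v\in C_0^\infty$. Put $f=\bar\partial v-V\bar v$ and $\gamma=\bar\partial^{-1}(V\bar v/v)$, where the ratio is zero at zeros of $v$. Then $v=e^{\gamma}\bar\partial^{-1}(e^{-\gamma}f)$ and $\|\nabla\gamma\|_2\lesssim\|V\|_2$. By Trudinger's inequality, the mean of $e^{\alpha|\gamma-\gamma_Q|}$ over any square $Q$ is bounded in terms of $\alpha$ and $\|V\|_2$, where $\gamma_Q$ is the mean of $\gamma$. Hence the weight $\rho=|e^\gamma|$ obeys

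$$\sup_Q\Big(\frac1{|Q|}\int_Q\rho^p\Big)^{1/p}\Big(\frac1{|Q|}\int_Q\rho^{-p_*'}\Big)^{1/p_*'}\le C_p(\|V\|_2).$$

Under this condition the Muckenhoupt–Wheeden theorem [16] gives $\|\rho\,(|z|^{-1}*g)\|_p\le C\|\rho g\|_{p_*}$, with $C$ controlled by the supremum. This proves (3.1). The method of continuity then shows that $v\mapsto\bar\partial v-V\bar v$ is an isomorphism of $\dot W^{1,p_*}$ onto $L^{p_*}$.

Next, put $R_V(\xi,\eta)=\bar\partial^{-1}(e_{-\eta}V)(\xi)$. For fixed $\xi$ this is a Fourier transform of $V/(\pi(\xi-\cdot))$. The Hausdorff–Young inequality, followed by the Hardy–Littlewood–Sobolev inequality for $|V|^{p'}$, gives

$$\|R_V\|_{L^p(\mathbb C^2)}\lesssim\Big\|\,\|V/(\xi-\cdot)\|_{p'}\Big\|_{L^p_\xi}\lesssim\|V\|_2.\tag{3.2}$$

Consider the problem

$$\bar\partial_\xi M^1=e_{-\eta}V\overline{M^2},\qquad \bar\partial_\xi M^2=e_{-\eta}V\overline{M^1},\qquad M^1-1,\ M^2\in L^p_\xi .$$

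The substitution $M^1\pm M^2=1\pm R_V+v$ turns it into $\bar\partial v\mp e_{-\eta}V\bar v=e_{-\eta}V\overline{R_V}$. By (3.1) and (3.2), there is a unique solution $M_V$ for almost every $\eta$, and

$$\|M_V^1-1\|_{L^p(\mathbb C^2)}+\|M^2_V\|_{L^p(\mathbb C^2)}\le C_p(\|V\|_2).\tag{3.3}$$

Applying (3.1) to differences shows that $M_V$ depends continuously on $V\in L^2$ in this norm. Unless stated otherwise, $p=4$.

Define $T_Vf(\eta)=\int e_\eta fM_V^1\,d\xi$, so that $T_0$ is a Fourier transform. Since $M^1-1=\bar\partial^{-1}(e_{-\eta}V\overline{M^2})$, we have, as in [10],

$$T_Vf-T_0f=-\int R_f(\xi,-\eta)\,e_{-\eta}V\overline{M_V^2}\,d\xi .$$

Hölder's inequality gives

$$\|T_Vf-T_0f\|_2\le C(\|V\|_2)\,\|R_f\|_{L^4(\mathbb C^2)}.\tag{3.4}$$

Thus $(V,f)\mapsto T_Vf$ extends to a continuous map $L^2\times L^2\to L^2$. The scattering transform is $SV=(\pi i)^{-1}T_V\bar V$. We use two known results about it.

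**(A)** [10, Theorem 1.2]. The map $S$ is a $C^1$ diffeomorphism of $L^2$ with $S\circ S=\mathrm{id}$ and $\|SV\|_2=\|V\|_2$. It is Lipschitz on bounded sets, and its differential obeys $\operatorname{Im}\langle dS_Vf,dS_Vg\rangle=-\operatorname{Im}\langle f,g\rangle$.

**(B)** [7, 8], see also [10, Section 1.1]. The map $S$ preserves the Schwartz class. For Schwartz $q$ and $s=Sq$ the Jost functions

$$m^1(z,k)=M^1_q(z,k)=M^1_s(k,z),\qquad m^2(z,k)=e_{-k}\overline{M^2_q(z,k)}=M^2_s(k,z)$$

are smooth. With $\lambda=ik$ and $r=e_{-k}s$, they therefore obey both systems

$$\bar\partial m^1=qm^2,\qquad(\partial+\lambda)m^2=\bar qm^1,\tag{3.5}$$

$$\bar\partial_km^1=r\,\overline{m^2},\qquad\bar\partial_km^2=r\,\overline{m^1}.\tag{3.6}$$

By the similarity principle, the functions $v_\pm=m^1\pm m^2$ have the form

$$v_\pm=e^{\gamma_\pm},\qquad\gamma_\pm=\pm\bar\partial_k^{-1}(r\,\bar v_\pm/v_\pm).\tag{3.7}$$

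In particular, $m^1$ and $m^2$ are bounded on $\mathbb C^2$.

## 4 Dressing procedure

Let $s_1,s_2$ be Schwartz functions, $q_j=Ss_j$ and $r_j=e_{-k}s_j$. Let $m$ be the Jost function of $s_1$. Put $\tilde s_2(k)=-\overline{s_2(-k)}$, let $\tilde m$ be the Jost function of $\tilde s_2$, and set $\mu(z,k)=\tilde m(z,-k)$. Then $\mu$ obeys (3.6) with $r$ replaced by $\bar r_2$, so

$$\overline{\bar\partial_k(m^2\mu^1)}=\bar r_1m^1\overline{\mu^1}+r_2\overline{m^2}\mu^2,\qquad \bar\partial_k(m^1\mu^2)=\bar r_2m^1\overline{\mu^1}+r_1\overline{m^2}\mu^2.\tag{4.1}$$

The integrals of the left-hand sides over $k$ are determined by the $1/k$ terms of $m^2$ and $\mu^2$ at infinity. They equal $\pi iq_1$ and $\pi i\,\overline{S\tilde s_2}$. Subtracting, we get

$$\pi i\big(q_1-\overline{S\tilde s_2}\big)=\int\Big(\overline{(r_1-r_2)}\,m^1\overline{\mu^1}-(r_1-r_2)\overline{m^2}\mu^2\Big)dk .$$

The case $s_1=s_2$ gives

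$$S\bar q(k)=-\overline{Sq(-k)},\tag{4.2}$$

which extends to $L^2$ by continuity. So $\tilde m$ is the Jost function of the conjugate potential. Now take $s_2=s$, $s_1=s+\varepsilon h$ and let $\varepsilon\to0$. We get $dS_sh=J_sh$, where

$$J_sh=\frac1{\pi i}\int\big(e_k\bar h\,m^1\overline{\mu^1}-e_{-k}h\,\overline{m^2}\mu^2\big)dk.\tag{4.3}$$

The kernel is bounded, so this equality extends from Schwartz $h$ to $h\in L^1\cap L^2$. Formulas (4.2) and (4.3) are known [9, 10]; we derived them to fix the conventions.

Let $\mathcal C=C_0^\infty(\mathbb C\setminus\{0\})$ and $s\in\mathcal C$. Then $m$ is holomorphic near $k=0$, and we write

$$m=\sum_j\lambda^j(a_j,b_j),\qquad \mu=\sum_l(-\lambda)^l(\tilde a_l,\tilde b_l).$$

By (3.5) the coefficients obey (2.4). Suppose a smooth function $f(k)$ decays at infinity, has rapidly decaying $\bar\partial_kf$, and is holomorphic near zero. By the Cauchy–Pompeiu formula its coefficient of $\lambda^j$ is

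$$[\lambda^j]f=\frac1{\pi i}\int\lambda^{-j-1}\,\bar\partial_kf\,dk.\tag{4.4}$$

In particular, with $g_j=\lambda^{-j-1}s$,

$$a_j-\delta_{j0}=\frac1{\pi i}\int e_{-k}\,g_j\overline{m^2}\,dk,\qquad \bar b_j=\frac i\pi\,T_s\bar g_j.\tag{4.5}$$

Introduce the real function

$$\Phi(k)=-i\big(c\lambda^{-n}-\bar c\,\bar\lambda^{-n}\big).$$

The evolution $s_\tau=-i\Phi s$ is the one prescribed in [3], with $t_{-n}=\tau$ for $c=1$ and $x_{-n}=i\tau$ for $c=i$. For $s_1=s_2=s$ the two expressions in (4.1) coincide; call their common value $F$. By (4.3) and (4.4),

$$J_s(-i\Phi s)=\frac1\pi\int\Phi F\,dk=c\,[\lambda^{n-1}](m^1\mu^2)+\overline{c\,[\lambda^{n-1}](m^2\mu^1)} .$$

Comparison with (2.5) gives

$$J_s(-i\Phi s)=X_n(q),\qquad q=Ss.\tag{4.6}$$

For $j=0$, formula (4.4) does not require holomorphy. So for $n=1$ the identity (4.6) holds for every Schwartz $s$, with $(a_0,b_0)=m(\cdot,0)$.

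## 5 Cauchy problem for an arbitrary negative time

Let $D_n$ be the set of $q\in L^2$ for which (2.4) has a distributional solution with

$$a_j-\delta_{j0}\in L^4,\qquad b_j\in L^2\cap L^4,\qquad 0\le j<n .$$

This solution is unique. Indeed, if two solutions agree up to the index $j-1$, the differences of $a_j\pm\bar b_j$ lie in $L^4$ and obey $\bar\partial v=\pm q\bar v$. They vanish by (3.1).

Suppose that $s=Sq$ obeys $k^{-n}s\in L^2$. Choose $s^\varepsilon\in\mathcal C$ with $(1+|k|^{-n})(s^\varepsilon-s)\to0$ in $L^2$, and put $q^\varepsilon=Ss^\varepsilon$. Then $q^\varepsilon\to q$ in $L^2$, and $g_j^\varepsilon\to g_j$ in $L^2\cap L^{4/3}$ for $j<n$. By (4.5) and the continuity of $M_V$ and $T_V$, the functions $a_j^\varepsilon-\delta_{j0}$ converge in $L^4$ and $b^\varepsilon_j$ converge in $L^2$. By (2.4), $\partial b_j^\varepsilon$ converge in $L^2+L^{4/3}$. Separating low and high frequencies gives

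$$\|b\|_4\lesssim\|b\|_2+\|\partial b\|_{L^2+L^{4/3}},$$

so $b_j^\varepsilon$ also converge in $L^4$. The limits obey (2.4), and thus $q\in D_n$.

By (4.2) the same argument applies to $\bar q$. Hence $X_n(q^\varepsilon)\to X_n(q)$ in $L^2$, and (4.6) and (A) yield

$$X_n(q)=dS_s(-i\Phi s).\tag{5.1}$$

Conversely, let $q\in D_n$. Put $P=\sum_{j<n}\lambda^ja_j$ and $Q=\sum_{j<n}\lambda^jb_j$. By (2.4),

$$\bar\partial P=qQ,\qquad\partial(e_kQ)=e_k(\bar qP+\lambda^nb_{n-1}).$$

For almost every $k$ the function $M=M_{\bar q}(\cdot,-k)$ is defined, and the product rule gives

$$\partial\big(e_kQ\,\overline{M^1}\big)-\bar\partial\big((P-1)M^2\big)=e_k(\bar q+\lambda^nb_{n-1})\overline{M^1}.$$

The product rule applies because all factors are locally in $L^4$ and the derivatives involved are locally in $L^{4/3}$.

Integrate this identity against $\chi(z/R)$, where $\chi\in C_0^\infty$ equals $1$ near zero. Both products on the left belong to $L^2$, and $\nabla\chi(\cdot/R)\to0$ weakly in $L^2$ as $R\to\infty$. So the left-hand side tends to zero. On the right we use the continuity of $T_{\bar q}$ and pass to a subsequence. The result is

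$$\pi i\,S\bar q(-k)=-\bar\lambda^n\,\big(T_{\bar q}\bar b_{n-1}\big)(-k)\quad\text{for almost every }k .$$

By (3.4) and (4.2), $k^{-n}Sq\in L^2$. In particular, $D_n$ is dense and invariant under conjugation, and (5.1) holds on all of $D_n$.

Now define

$$s(\tau)=e^{-i\tau\Phi}Sq_0,\qquad q(\tau)=Ss(\tau).\tag{5.2}$$

If $q_0\in D_n$, then $s\in C^1(\mathbb R;L^2)$ and $q(\tau)\in D_n$. By (5.1), $q$ solves (2.5).

Conversely, let $q\in C^1(I;L^2)$ be a solution with values in $D_n$, and put $s=Sq$. Since $S$ is an involution, $dS_q\,dS_s=\mathrm{id}$. So (5.1) gives $s_\tau=dS_qX_n(q)=-i\Phi s$. On each set $|k|>\delta$ this is a linear equation with a bounded generator, and (5.2) follows.

Finally, let $q_0\in L^2$ be arbitrary. The function $q^{\rm lin}(\tau)=(\pi i)^{-1}T_0\overline{s(\tau)}$ solves (2.6), and by (3.4)

$$\|q(\tau)-q^{\rm lin}(\tau)\|_2\le C(\|q_0\|_2)\,\|R_{\overline{s(\tau)}}\|_{L^4(\mathbb C^2)}.$$

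The Hessian determinant of $\Phi$ is a nonzero multiple of $|k|^{-2n-4}$. For $h\in\mathcal C$, stationary phase shows that the Fourier transform of $e^{i\tau\Phi}h$ is $O(1/|\tau|)$ in $L^\infty$. It is bounded in $L^2$, so it tends to zero in $L^4$. By density and the Hausdorff–Young inequality, the last statement holds for all $h\in L^{4/3}$.

Apply it to $h=\overline{s(0)}/(\xi-\cdot)$ for almost every $\xi$. The middle term of (3.2) provides a majorant, so $\|R_{\overline{s(\tau)}}\|_4\to0$ by dominated convergence. Together with (A), this proves the following theorem.

**Theorem 5.1.** *Let $n\ge1$ and $|c|=1$.*

*(a) A function $q\in L^2$ belongs to $D_n$ if and only if $k^{-n}Sq\in L^2$.*

*(b) For every $q_0\in D_n$, equation (2.5) has a solution $q\in C^1(\mathbb R;L^2)$ with values in $D_n$ and $q(0)=q_0$. It is unique in this class on every interval containing zero, and it is given by (5.2).*

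*(c) Formula (5.2) is the unique continuous extension of this flow to $L^2$. It preserves the norm. For data of norm at most $R$,*

$$\sup_{\tau}\|q(\tau)-q'(\tau)\|_2\le C(R)\,\|q_0-q_0'\|_2 .$$

*The flows with different $n$ and $c$ commute.*

*(d) For every $q_0\in L^2$ we have $\|q(\tau)-q^{\rm lin}(\tau)\|_2\to0$ as $\tau\to\pm\infty$. The map $q_0\mapsto q^{\rm lin}(0)$ is a homeomorphism of $L^2$.*

## 6 Cauchy problem for the first negative time

By Theorem 5.1(a), $D_1$ contains no Schwartz function with $Sq(0)\ne0$. We now remove all restrictions on the data for $n=1$. We omit the index $0$ of $a,b,\tilde a,\tilde b$.

### 6.1 Definition of solutions

Let $Y$ be the set of $q\in L^2$ such that $q=\bar\partial w$ with $w\in L^8$. Put $\|q\|_*=\|w\|_8$, and $\|q\|_*=\infty$ outside $Y$. Boundedness of the Beurling transform gives $\|\bar q\|_*\lesssim\|q\|_*$.

The substitution $a\pm\bar b=1\pm w+v$ turns (2.4) into $\bar\partial v\mp q\bar v=q\bar w\in L^{8/5}$. By (3.1), for $q\in Y$ there is a unique solution with $a-1,b\in L^8$, and

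$$\|a-1\|_8+\|b\|_8\le C(\|q\|_2)\|q\|_*.\tag{6.1}$$

For Schwartz $q$ it equals $m(\cdot,0)$. Thus $X_1(q)=c\,a\tilde b+\bar c\,\overline{b\tilde a}$ is defined on $Y$, takes values in $\mathcal Z=L^4+L^8$, and obeys

$$\|X_1(q)\|_{\mathcal Z}\le C(\|q\|_2)\big(\|q\|_*+\|q\|_*^2\big).\tag{6.2}$$

We need the following continuity property. If $q^\varepsilon\to q$ in $L^2$ and $\|q^\varepsilon\|_*$ is bounded, then

$$\|q\|_*\le\liminf\|q^\varepsilon\|_*,\qquad X_1(q^\varepsilon)\to X_1(q)\ \text{ weakly in }\mathcal Z.\tag{6.3}$$

The inequality follows from weak compactness in $L^8$. By (6.1) and (2.4), the functions $a^\varepsilon,b^\varepsilon$ are bounded in $W^{1,8/5}_{\rm loc}$ and hence precompact in $L^4_{\rm loc}$. Every limit point solves (2.4) for $q$ with $a-1,b\in L^8$, so the whole sequence converges. The same holds for $\tilde a^\varepsilon,\tilde b^\varepsilon$. Together with (6.2), this gives (6.3).

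A *solution* on an interval $I$ is a function $q\in C(I;L^2)$ with $\|q(\tau)\|_*\in L^2_{\rm loc}(I)$ that obeys $q_\tau=X_1(q)$ in the sense of distributions. By (6.3), $X_1(q(\tau))$ is measurable. By (6.2), it belongs to $L^1_{\rm loc}(I;\mathcal Z)$.

### 6.2 A priori estimate and existence

Take $\chi,\chi_1\in\mathcal C$ with $\sum_{\nu\in2^{\mathbb Z}}\chi(k/\nu)=1$ for $k\neq0$ and $\chi_1=1$ on the support of $\chi$. Put

$$s_\nu=\chi(k/\nu)s,\qquad \hat s_\nu(z)=\int e_{-k}s_\nu\,dk,\qquad H_\nu=\nu^{-3/4}\|\hat s_\nu\|_4,\qquad H(s)=\Big(\sum_\nu H_\nu^4\Big)^{1/4}.$$

We claim that for $s\in\mathcal C$ and $q=Ss$

$$\|q\|_*\lesssim(1+\|s\|_2)^2\,H(s).\tag{6.4}$$

This negative-order estimate plays the role that the nonlinear Gagliardo–Nirenberg inequality plays in [11].

Fix $z$ and put $\Upsilon_\pm=\bar v_\pm/v_\pm=e^{-2i\operatorname{Im}\gamma_\pm}$. By (3.7), $|\Upsilon_\pm|=1$ and $\|\nabla_k\Upsilon_\pm\|_2\lesssim\|s\|_2$. Also

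$$\gamma_\pm(z,0)=\mp\frac1\pi\sum_\nu\int e_{-k}s_\nu f_\nu\,dk,\qquad f_\nu=\frac{\chi_1(k/\nu)\Upsilon_\pm}{k},$$

where $\|f_\nu\|_2+\nu\|\nabla f_\nu\|_2\lesssim1+\|s\|_2$. The Parseval and Cauchy–Schwarz inequalities give

$$|\gamma_\pm(z,0)|\lesssim(1+\|s\|_2)\sum_\nu G_\nu(z),\qquad G_\nu^2=(1+\nu^2|z|^2)^{-1}*|\hat s_\nu|^2 .$$

For $4<p<\infty$ we apply Young's inequality, with the kernel in $L^\alpha$ and $1/\alpha=1/2+2/p<1$. This gives $\|G_\nu\|_p\lesssim\nu^{1/4-2/p}H_\nu$.

Expand $(\sum G_\nu)^8$. In the term with $\nu_1\le\dots\le\nu_8$, estimate the first factor in $L^{12}$, the last in $L^6$ and the others in $L^8$. Then

$$\Big\|\sum_\nu G_\nu\Big\|_8^8\lesssim\sum_{\nu_1\le\dots\le\nu_8}\Big(\frac{\nu_1}{\nu_8}\Big)^{1/12}H_{\nu_1}\cdots H_{\nu_8}\lesssim\sum_\nu H_\nu^8\le H(s)^8 .$$

Since $a\pm b=e^{\gamma_\pm(\cdot,0)}$, the function $E=\min(1,|a-1|+|b|)$ obeys

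$$\|E\|_8\lesssim(1+\|s\|_2)H(s).\tag{6.5}$$

To return to $q$, note that $v=a+\bar b$ solves $\bar\partial v=q\bar v$ and tends to $1$. The similarity principle in the variable $z$ gives $v=e^\gamma$ with $\|\nabla\gamma\|_2\lesssim\|q\|_2$. Choose $\Theta\in C_0^\infty(\mathbb C)$ with $\Theta(\zeta)=\zeta-1$ near $\zeta=1$, and put $w=\Theta(v)$. Then

$$\bar\partial w=\Theta_\zeta(v)\,\bar v\,q+\Theta_{\bar\zeta}(v)\,\bar v\,\overline{\partial\gamma}.$$

Hence $|w|\lesssim E$ and $|\bar\partial w-q|\lesssim E\,(|q|+|\nabla\gamma|)$. Therefore

$$\|q\|_*\lesssim\|w\|_8+\|\bar\partial w-q\|_{8/5}\lesssim(1+\|q\|_2)\|E\|_8 .$$

With (6.5) and (A), this proves (6.4).

The graph of $\Phi$ has nonzero Gaussian curvature, and $\Phi$ is homogeneous of degree $-1$. The Stein–Tomas theorem [17, Chapter IX] bounds the Fourier extension operator of a compact piece of such a surface from $L^2$ to $L^4(\mathbb R^3)$. After rescaling, it gives for $s(\tau)=e^{-i\tau\Phi}s_0$

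$$\|\hat s_\nu\|_{L^4(dz\,d\tau)}\lesssim\nu^{3/4}\|s_{0,\nu}\|_2 .$$

Summing the fourth powers, we get

$$\|H(s(\tau))\|_{L^4(\mathbb R)}\lesssim\|s_0\|_2.\tag{6.6}$$

Now let $q_0\in L^2$ and $s_0=Sq_0$. Choose a sequence $s_0^\varepsilon\in\mathcal C$ converging to $s_0$ in $L^2$, with summable norms of the successive differences. By Theorem 5.1, the corresponding solutions $q^\varepsilon$ converge to the function (5.2) in $L^2$, uniformly in $\tau$.

Since $H$ is a seminorm, (6.4) and (6.6) show that $\sup_\varepsilon\|q^\varepsilon(\tau)\|_*\in L^4(\mathbb R)$. By (6.2), (6.3) and dominated convergence, (5.2) is a solution. Fatou's lemma gives

$$\Big(\int_{\mathbb R}\|q(\tau)\|_*^4\,d\tau\Big)^{1/4}\lesssim(1+\|q_0\|_2)^2\|q_0\|_2.\tag{6.7}$$

### 6.3 Uniqueness

The derivative $q_\tau$ of a solution need not belong to $L^2$, so the argument of Section 5 does not apply directly. We differentiate averages of the scattering data instead.

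Fix $g\in\mathcal C$ and put

$$\Lambda(q)=\operatorname{Im}\langle Sq,g\rangle,\qquad W(q)=dS_{Sq}\,g .$$

By (A), $W$ is a continuous map $L^2\to L^2$, bounded on bounded sets, and

$$d\Lambda_qf=-\operatorname{Im}\langle f,W(q)\rangle.\tag{6.8}$$

We show that $W$ is also continuous with values in $\mathcal Z^*=L^{4/3}\cap L^{8/7}$.

Let $q$ be a Schwartz function. In this paragraph and the next, constants may depend on $g$ and $\|q\|_2$. Let $N_p(z)$ be the sum of the $L^p_k$ norms of $m^1-1$, $m^2$, $\mu^1-1$ and $\mu^2$. By (3.3), $\|N_p\|_p\le C$. By (3.6), $\|\nabla_km^1\|_{p_*}\le CN_p$. Also, $\nabla_km^2$ is the sum of a function of $L^2$ norm at most $C$ and a function of $L^{4/3}$ norm at most $CN_4$. The same bounds hold for $\mu$. Write

$$m^1\overline{\mu^1}-1=(m^1-1)+(\overline{\mu^1}-1)+(m^1-1)(\overline{\mu^1}-1).$$

Use $p=9/4$ for the two linear terms and for the $L^2$ parts of $\nabla m^2$ and $\nabla\mu^2$, and $p=4$ elsewhere. Hölder's inequality on the support of $g$ gives

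$$\big\|\nabla_k\big(\bar g\,(m^1\overline{\mu^1}-1)\big)\big\|_1+\big\|\nabla_k\big(g\,\overline{m^2}\mu^2\big)\big\|_1\le C\big(N_{9/4}+N_4^2\big).$$

Integration by parts in (4.3) now yields

$$|z|\,|W(q)-W(0)|\le C\big(N_{9/4}+N_4^2\big),$$

where $W(0)$ is a Schwartz function. On $|z|>1$ the function $1/|z|$ belongs to $L^{9/4}\cap L^{18/7}$. On $|z|\le1$ we use the $L^2$ bound for $W$. Thus $\|W(q)\|_{9/8}\le C$. By Fatou's lemma this holds for all $q\in L^2$. Interpolation with the continuity in $L^2$ proves the continuity in $\mathcal Z^*$.

Next we prove that for all $q\in Y$

$$-\operatorname{Im}\langle X_1(q),W(q)\rangle=\operatorname{Im}\langle-i\Phi\,Sq,g\rangle.\tag{6.9}$$

First let $q$ be a Schwartz function, and put $s=Sq$ and $h=-i\Phi s\in L^1\cap L^{4/3}$. Let $h_\delta$ be the restriction of $h$ to $|k|>\delta$. By (A), for small $\delta$,

$$-\operatorname{Im}\langle J_sh_\delta,W(q)\rangle=\operatorname{Im}\langle h_\delta,g\rangle=\operatorname{Im}\langle h,g\rangle .$$

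The operator $J_s$ is bounded from $L^1$ to $L^\infty$ and on $L^2$, hence from $L^{4/3}$ to $L^4$. So $J_sh_\delta\to J_sh$ in $L^4$, and $J_sh=X_1(q)$ by (4.6). This gives (6.9) for Schwartz $q$.

For general $q=\bar\partial w\in Y$, cut off $w$ at radius $R$ and mollify. The gradient of the cutoff contributes $O(R^{-1/4}\|w\|_8)$ in $L^2$. So we obtain $q^\varepsilon\in C_0^\infty$ with $q^\varepsilon\to q$ in $L^2$ and $\|q^\varepsilon\|_*$ bounded. Then (6.9) follows from (6.3) and the continuity of $W$.

Now let $q$ be any solution. By (6.8),

$$\Lambda(q(\tau'))-\Lambda(q(\tau))=-\operatorname{Im}\Big\langle\int_\tau^{\tau'}X_1(q)\,d\tau'',\ \int_0^1W\big((1-\theta)q(\tau)+\theta q(\tau')\big)\,d\theta\Big\rangle .$$

The second factor is locally bounded in $\mathcal Z^*$ and tends to $W(q(\tau))$ as $\tau'\to\tau$. Hence $\Lambda(q(\tau))$ is locally absolutely continuous, and almost everywhere its derivative is the left-hand side of (6.9). Since $g\in\mathcal C$ is arbitrary, $s=Sq$ obeys $s_\tau=-i\Phi s$ in the sense of distributions for $k\ne0$. This implies (5.2), and we arrive at the main result.

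**Theorem 6.1.** *Let $n=1$ and $|c|=1$. For every $q_0\in L^2$, equation (2.5) has a global solution with $q(0)=q_0$, in the sense of Section 6.1. It is unique on every interval containing zero, it is given by (5.2), and it obeys (6.7). Conservation of the norm, Lipschitz dependence on the data and scattering hold as in Theorem 5.1(c), (d).*

### 6.4 Classical solutions

For $r\in L^1\cap L^4$, the operator $v\mapsto\bar\partial_k^{-1}(r\bar v)$ is compact on bounded continuous functions. By the similarity principle, $\pm1$ are not its eigenvalues [14]. So $v_\pm$ depend smoothly on $r\in L^1\cap L^4$.

Let $q_0$ be a Schwartz function. Then $r=e_{-k}e^{-i\tau\Phi}s_0$ is a smooth function of $z$ with values in $L^1\cap L^4$, and all its $z$-derivatives are continuous in $\tau$. If $s_0^\varepsilon\in\mathcal C$ are cutoffs of $s_0$, then $r^\varepsilon\to r$ together with these derivatives. Therefore $q,a,b,\tilde a,\tilde b$ are smooth in $z$, with derivatives continuous in $\tau$, and they obey (2.4), (2.5) pointwise.

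For real $(\alpha,\beta)\ne(0,0)$, the function $\alpha v_++i\beta v_-$ solves $\bar\partial_kv=r\bar v$ and tends to $\alpha+i\beta$. By the similarity principle it has no zeros. Hence

$$\det K_0=|a|^2-|b|^2=\operatorname{Re}(v_+\bar v_-)\big|_{k=0}\ne0,$$

and Theorem 2.1 applies globally.

**Corollary 6.2.** *In the defocusing reduction, every Schwartz datum $q_0$ gives a global classical solution of (1.1), (1.2), both for the time $t_{-1}$ and for the imaginary time $x_{-1}$. The function $\psi=-K_{0,t}K_0^{-1}$ has no singularities.*

## 7 Concluding remarks

The negative DS flows are well defined for all time in the defocusing reduction, without assumptions on the size of the data or on solvability of the $\bar\partial$-problem. For $n=1$ the equation itself makes sense for all $L^2$ data. The reason is (6.7): dispersion carries the low frequencies away, so the Jost solutions at $k=0$ exist for almost all times, even when they do not exist initially.

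For $n\ge2$ and data outside $D_n$ we have shown only that (5.2) is the limit of solutions. We have not given a meaning to the individual terms of (2.5) in that case. The focusing reduction and the Riemann–Hilbert version of the hierarchy in [3] are not covered by our analysis, which rests on the defocusing estimate (3.1).

## References

[1] Pogrebkov A.K., Commutator identities on associative algebras and the integrability of nonlinear evolution equations, *Theoret. and Math. Phys.* **154** (2008), 405–417.

[2] Pogrebkov A.K., Commutator identities and integrable hierarchies, *Theoret. and Math. Phys.* **205** (2020), 1585–1592.

[3] Pogrebkov A.K., Negative times of the Davey–Stewartson integrable hierarchy, *SIGMA* **17** (2021), 091, arXiv:2106.03835.

[4] Pogrebkov A.K., Equation with the lower negative time number in the Davey–Stewartson hierarchy, arXiv:2410.00211.

[5] Pogrebkov A.K., Integrable equations with negative evolution numbers, arXiv:2605.27185.

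[6] Elgindi T.M., Widmayer K., Long time stability for solutions of a $\beta$-plane equation, arXiv:1509.05355.

[7] Beals R., Coifman R.R., The spectral problem for the Davey–Stewartson and Ishimori hierarchies, in *Nonlinear Evolution Equations: Integrability and Spectral Methods*, Manchester University Press, 1990, 15–23.

[8] Sung L.-Y., An inverse scattering transform for the Davey–Stewartson II equations. I, II, III, *J. Math. Anal. Appl.* **183** (1994).

[9] Perry P.A., Global well-posedness and long-time asymptotics for the defocussing Davey–Stewartson II equation in $H^{1,1}(\mathbb C)$, *J. Spectr. Theory* **6** (2016), 429–481.

[10] Nachman A., Regev I., Tataru D., A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey–Stewartson equation and to the inverse boundary value problem of Calderón, *Invent. Math.* **220** (2020), 395–451, arXiv:1708.04759.

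[11] Nachman A., Perry P., Tataru D., Large data global well-posedness for the modified Novikov–Veselov system, arXiv:2511.21564.

[12] Oevel W., Schief W., Squared eigenfunctions of the (modified) KP hierarchy and scattering problems of Loewner type, *Rev. Math. Phys.* **6** (1994), 1301–1338.

[13] Aratyn H., Nissimov E., Pacheva S., A new "dual" symmetry structure of the KP hierarchy, arXiv:solv-int/9712012.

[14] Vekua I.N., *Generalized Analytic Functions*, Pergamon Press, 1962.

[15] Baratchart L., Borichev A., Chaabi S., Pseudo-holomorphic functions at the critical exponent, arXiv:1309.3079.

[16] Muckenhoupt B., Wheeden R., Weighted norm inequalities for fractional integrals, *Trans. Amer. Math. Soc.* **192** (1974), 261–274.

[17] Stein E.M., *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
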